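\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defa}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}^*}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Spectral gap and Friedman--Ramanujan property]{Short proofs of the optimal
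spectral gap and of the Friedman--Ramanujan property for random hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anantharaman and Monk proved that a Weil--Petersson random surface of large genus $g$
satisfies $\lambda_1\geq\frac14-\epsilon$ with probability tending to one. We give a short
proof of this theorem. It rests on interpolation between finitely many genera of size
$g^\eta$, and uses expansions in powers of $1/g$ at one fixed order only. It requires no
removal of tangles, no information on the higher coefficients, and no control of the
remainders as the order grows. By an independent argument in shear coordinates, we also
reprove their main technical theorem: for each local topological type, the coefficients of
the expansion are Friedman--Ramanujan functions, with bounds uniform in the loop.
\end{abstract}

\maketitle
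\tableofcontents

\section{Introduction}

\subsection{Main results and motivations}

Let $X$ be a closed hyperbolic surface of genus $g$, drawn from the moduli space $\cM_g$
according to the Weil--Petersson probability measure $\mathbb P_g$, with expectation
$\E_g$. Let $0=\lambda_0<\lambda_1\leq\ldots$ be the eigenvalues of its Laplacian and
$\cG(X)$ the set of its primitive oriented closed geodesics. The purpose of this article is
to give short proofs of the two main results of Anantharaman and Monk \cite{AM2}.

\subsubsection{The spectral gap}

The first is \cite[Theorem 1.6]{AM2}, which we obtain with a bound on the probability of
failure.

\begin{thm}\label{t:gap}
For any $0<\epsilon<\frac14$ and $0<\eta<1$, as $g\to\infty$,
\[
 \E_g\big[\#\{j\geq1:\lambda_j\leq\tfrac14-\epsilon\}\big]=\cO_{\epsilon,\eta}(g^{-1+\eta}).
\]
In particular, $\mathbb P_g(\lambda_1\geq\frac14-\epsilon)\to1$.
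\end{thm}

\subsubsection{Local topological types}

The second concerns the averages
\[
 \av{F}_g:=\E_g\Big[\sum_{\gamma\in\cG(X)}F(\ell(\gamma))\Big].
\]
Throughout, $\chi$ denotes minus the Euler characteristic. Let $S$ be a compact connected
oriented surface with $n\geq1$ boundary components and $\chi(S)\geq1$. Let $c$ be a loop
\emph{filling} $S$: its geodesic representative cuts $S$ into disks and peripheral annuli.
A geodesic has \emph{local topological type} $\mathbf T=[S,c]$ if some positive
homeomorphism from the subsurface it fills onto $S$ sends it to the homotopy class of $c$.
We write $\av{F}_g^{\mathbf T}$ for the average restricted to such geodesics. For bounded,
compactly supported $F$, it has an asymptotic expansion \cite{AM1}
\begin{equation}\label{e:fk}
 \av{F}_g^{\mathbf T}\sim\sum_{k\geq0}\frac1{g^k}\int_0^\infty F(\ell)f_k^{\mathbf T}(\ell)\dd\ell .
\end{equation}
The following class of functions was introduced in \cite{AM1}, after Friedman \cite{Fr}.

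\begin{defa}
Let $\rK\geq0$ and $\rN\geq1$. The space $\cF_w^{\rK,\rN}$ of \emph{weak
Friedman--Ramanujan functions} consists of the functions $p(\ell)e^\ell+r(\ell)$, where $p$
is a polynomial of degree $<\rK$ and $\int_0^L|r|\leq C(1+L)^{\rN-1}e^{L/2}$ for all
$L\geq0$. The norm is the least such $C$ plus the largest modulus of a coefficient of $p$.
\end{defa}

\begin{thm}[{\cite[Theorems 1.4 and 1.15]{AM2}}]\label{t:FR}
For any $S$ and $k\geq0$ there exist $\rK,\rN,C$ such that, for every loop $c$ filling $S$,
the function $f_k^{[S,c]}$ belongs to $\cF_w^{\rK,\rN}$ and has norm at most $C$.
\end{thm}

\subsubsection{Main abstract statement}

As in \cite{AM2}, Theorem \ref{t:FR} follows from a statement in which $g$ does not appear.

\begin{nota}\label{n:main}
Let $\cT$ be the Teichm\"uller space of hyperbolic metrics $Y$ on $S$ with geodesic
boundary, the boundary lengths $x=(x_1,\ldots,x_n)\in\R_{>0}^n$ being free. It carries the
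measure $\mathrm{dVol}$, the product of $\mathrm dx$ with the Weil--Petersson measure at
fixed $x$. For a partial matching $\m$ of $\{1,\ldots,n\}$, we denote by $V$ the set of
unmatched indices, and put
\[
 \delta_\m(x):=\prod_{\{i,i'\}\in\m}x_i\,\delta(x_i-x_{i'}).
\]
Finally, $\rho(c)$ is the number of homotopy classes of arcs from $\partial S$ to
$\partial S$ whose intersection number with $c$ is one.
\end{nota}

\begin{thm}\label{t:main}
Fix $\m$. For $j\in V$, let $0\leq\rK_j\leq\rN_j$ be integers with $\rN_j\geq1$, and let
$f_j(x)=p_j(x)e^{x/2}+r_j(x)$ be measurable. Assume that $p_j$ is a polynomial of degree
$<\rK_j$ with coefficients bounded by $B_j$, and that $|r_j(x)|\leq B_j(1+x)^{\rN_j-1}$.
Then the image of the measure
$\prod_{j\in V}f_j(x_j)\,\delta_\m(x)\,\mathrm{dVol}$ under $Y\mapsto\ell_Y(c)$ has a
density $\cJ\in\cF_w^{\rK,\rN}$, where
\[
 \rK=\sum_{j\in V}\max(\rK_j-1,0)+\rho(c),\qquad
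 \rN=\sum_{j\in V}(\rN_j-1)+3\chi(S)+1 .
\]
Its norm is at most $C\prod_jB_j$, where $C$ depends only on $S$ and the $\rK_j,\rN_j$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.22]{AM2}, where $\rK_j-1$ is to be read as $0$ if $\rK_j=0$,
as in the application made there. The hypothesis of \cite{AM2} on $f_j(x)\sinh(x/2)$ implies
ours. An arc crossing $c$ once does so through an unshielded simple portion in the sense of
\cite{AM2}, which determines the arc, so $\rho(c)$ is at most the number of such portions.
\end{rem}

\subsection{Earlier proofs}

Mirzakhani \cite{Mi13} obtained the first uniform gap in this model. Wu--Xue \cite{WX} and
Lipnowski--Wright \cite{LW} reached $\frac3{16}-\epsilon$. Two routes to
$\frac14-\epsilon$ are known.

Anantharaman and Monk prove Theorem \ref{t:FR} by means of new coordinates and a theory of
pseudo-convolutions. They then extend it so as to discard tangled surfaces by a Moebius
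inversion.

Hide, Macera and Thomas \cite{HMT} avoid both steps by the polynomial method of Chen,
Garza-Vargas, Tropp and van Handel \cite{CGTV}, in the form due to Magee, Puder and van
Handel \cite{MPvH}. This requires expansions of every order $N$ with remainder
$(CN)^{CN}g^{-N}$, and the bulk of \cite{HMT} is devoted to the corresponding effective
estimates on Weil--Petersson volumes. The recent extensions to surfaces with cusps
\cite{HHMTWZ,Hu} rely on the same estimates.

Our proof of Theorem \ref{t:gap} is closest to \cite{HMT}. From the polynomial method we
take the central idea: a trivial spectral bound, valid for all $g$, controls the
coefficients of a polynomial in $1/g$. The new point is that the effective volume estimates
are unnecessary. The non-effective expansions of \cite{MZ,AM22}, which are the starting
point of \cite{AM1,AM2}, already suffice. We do not recover the finer gap
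$\frac14-\cO(g^{-c})$ of \cite{HMT}.

\subsection{Outline of the proofs}

\subsubsection{Comparison with a smaller genus}

If $F$ is supported in $[0,L]$, then $\av F_g$ is a polynomial in $1/g$ up to an error
$\cO_N(e^{4L}g^{-N})$. All that matters is that the exponent $4$ does not depend on $N$. The
trace method calls for $L=A\log g$. For $N$ large \emph{but fixed}, the expansion of this
same average is then already accurate in genus $g_0\approx g^{\eta/2}$. In genera
$g_0,2g_0,\ldots,Ng_0$, the trace formula bounds the average by $\cO(g_0)$. These $N$ values
determine the polynomial, so its $k$-th coefficient is $\cO(g_0^{k+1})$. Back in genus $g$,
only the constant coefficient survives, and it is the contribution of $\lambda_0$.

\subsubsection{Shear coordinates}

For Theorem \ref{t:main}, we keep from \cite{AM2} the scheme of cancelling the principal
term in some active variables and concluding with a comparison estimate. We carry it out in
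the classical shear coordinates. There the measure is Lebesgue measure, the boundary lengths
are linear, and $\cosh(\ell_Y(c)/2)$ is a sum of exponentials with \emph{non-negative}
coefficients. As a result, ordinary integration by parts treats all loops at once.

\subsubsection{Plan of the paper}

In \S\ref{s:exp} we expand the averages $\av F_g$, and in \S\ref{s:gap} we prove Theorem
\ref{t:gap}. A reader interested only in the spectral gap can stop there. In
\S\ref{s:coord} we adapt shear coordinates to the loop $c$, and in \S\ref{s:FR} we prove
Theorems \ref{t:main} and \ref{t:FR}.

\section{Large-genus expansion of averages}\label{s:exp}

The aim of this section is Proposition \ref{p:exp}. It is a crude version of the expansions
of \cite{AM1}. As in \cite{WX,AM1}, the proof sorts geodesics by the subsurface they fill.

\subsection{Results used}

Let $V_{g,n}(x)$ be the Weil--Petersson volume of the moduli space $\cM_{g,n}(x)$, a
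polynomial in $x$ \cite{Mi07}. Put $V_{g,n}=V_{g,n}(0)$, $V_g=V_{g,0}$ and
$|x|=\sum_ix_i$. Integrals over moduli spaces are taken in the orbifold sense, so that
$V_{1,1}=\pi^2/12$. We call \emph{elementary} a finite linear combination of products
$\prod_ix_i^{m_i}e^{\varepsilon_ix_i/2}$ with $m_i\in\mathbb Z_{\geq0}$ and
$\varepsilon_i\in\{-1,0,1\}$.

\subsubsection{Volumes}

By \cite[Theorem 1.2]{MZ}, there is a constant $C_0>0$ such that, for each $n\geq0$, we have
an asymptotic expansion to all orders
\begin{equation}\label{e:MZ}
 V_{g,n}\sim C_0\frac{(2g-3+n)!\,(4\pi^2)^{2g-3+n}}{\sqrt g}
 \Big(1+\frac{c_{n,1}}g+\frac{c_{n,2}}{g^2}+\ldots\Big).
\end{equation}
By \cite[Corollary 1.4]{AM22}, for $n,g\geq1$, $N\geq0$ and $x\in\R_{\geq0}^n$,
\begin{equation}\label{e:AM}
 \frac{V_{g,n}(x)}{V_{g,n}}=\sum_{k<N}\frac{v_{n,k}(x)}{g^k}
 +\cO_{n,N}\Big(\frac{e^{|x|}}{g^N}\Big),
 \qquad v_{n,0}(x)=\prod_{i}\frac{\sinh(x_i/2)}{x_i/2},
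\end{equation}
and the functions $x_1\cdots x_n\,v_{n,k}(x)$ are elementary. This last fact is used only
for Theorem \ref{t:FR}.

\subsubsection{Counting}

A closed hyperbolic surface of genus $g$ has at most $(g-1)e^{L+6}$ non-simple primitive
oriented closed geodesics of length $\leq L$, and they all have length $>1$
\cite[Lemma 6.6.4 and Theorem 4.2.2]{Bu}. By doubling, a compact surface $Y$ with geodesic
boundary has at most $\chi(Y)e^{L+6}$ of them.

\subsubsection{Integration formula}

For $\chi\geq0$ and $p\geq1$, let
\begin{equation}\label{e:W}
 W_g^\chi(x_1,\ldots,x_p):=\frac1{V_g}\sum\prod_iV_{g_i,|I_i|}(x_{I_i}).
\end{equation}
The sum runs over the partitions $\{I_i\}$ of $\{1,\ldots,p\}$ and the choices of a genus
$g_i$ for each block, such that the numbers $\chi_i=2g_i-2+|I_i|$ are positive and add up to
$2g-2-\chi$.

A \emph{subsurface} of $X$ is a component $Y$ of $X$ cut along disjoint simple closed
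geodesics. Two boundary components of $Y$ may be the same geodesic of $X$. Let $g\geq3$, and
let $\Phi$ be a function on oriented hyperbolic surfaces of signature $(g',n)$, where
$1\leq\chi=2g'-2+n<2g-2$. Mirzakhani's integration formula \cite{Mi07} gives
\begin{align}
 \E_g\Big[\sum_{\gamma\in\cG(X)\text{ simple}}F(\ell(\gamma))\Big]
 &=\int_0^\infty F(\ell)\,W_g^0(\ell,\ell)\,\ell\dd\ell,\label{e:simple}\\
 \E_g\Big[\sum_{Y\text{ of signature }(g',n)}\Phi(Y)\Big]
 &=\frac1{n!}\sum_{\m:\,V\neq\emptyset}\int_{\R_{>0}^n}
 \Big(\int_{\cM_{g',n}(x)}\Phi\Big)W_g^\chi(x_V)\prod_{j\in V}x_j\;\delta_\m(x)\dd x .
 \label{e:int}
\end{align}
Here $n!$ counts the labellings of $\partial Y$, and $\m$ records which boundary components
are glued together. With the terms of \eqref{e:W}, this enumerates the mapping class group
orbits of labelled subsurfaces. For each orbit, Mirzakhani identifies the space of pairs
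$(X,Y)$ with a bundle of twist tori over the moduli spaces of the pieces, which allows
$\Phi$ to depend on the metric of $Y$.

\subsection{Volume of the complement}

\begin{lem}\label{l:W}
Fix $\chi$ and $p$. There are functions $\omega_k^\chi$, equal to zero for $k<\chi$, such
that for every $N\geq0$ and every large enough $g$,
\[
 W_g^\chi(x)=\sum_{k<N}\frac{\omega_k^\chi(x)}{g^k}+\cO_{\chi,p,N}\Big(\frac{e^{|x|}}{g^N}\Big).
\]
The functions $x_1\cdots x_p\,\omega_k^\chi(x)$ are elementary, and
$\omega_0^0(\ell,\ell)=4\sinh^2(\ell/2)/\ell^2$.
\end{lem}

\begin{proof}
Put $m=2g-2-\chi$ and $R=N+p+2$. In each term of \eqref{e:W}, let $\chi_1$ be the largest of
the $\chi_i$, so that $\chi_1\geq m/p\geq R$ for large $g$. By \eqref{e:MZ} and
\eqref{e:AM},
\[
 V_{g_i,|I_i|}(x_{I_i})=\cO\big(e^{|x_{I_i}|}(4\pi^2)^{\chi_i}\chi_i!\big),\qquad
 (4\pi^2)^m\,m!=\cO(g^2V_g).
\]
(The case $g_i=0$ involves only finitely many polynomials.) Since
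$\prod_i\chi_i!\leq\chi_1!\,(m-\chi_1)!$, the term is
$\cO\big(e^{|x|}g^2/\binom m{\chi_1}\big)$. There are $\cO(g^p)$ terms. Hence those with
$m-\chi_1\geq R$ add up to $\cO(e^{|x|}g^{p+2-R})=\cO(e^{|x|}g^{-N})$.

For large $g$, the other terms are indexed by a finite set independent of $g$. Each is a
fixed polynomial in the variables outside $I_1$, multiplied by
$V_{g-j,|I_1|}(x_{I_1})/V_g$ for a fixed $j$. We expand this ratio by \eqref{e:MZ} and
\eqref{e:AM}. The expansion starts at the order $2g-2-\chi_1\geq\chi$, with equality only if
there is a single block. Since $V_{g-1,2}/V_g\to1$, we get $\omega_0^0=v_{2,0}$ when $p=2$.
\end{proof}

\subsection{Subsurfaces carried by a geodesic}

Let $\gamma\in\cG(X)$ be non-simple, viewed as a graph whose vertices are its
self-intersections. For a connected subgraph $G$, take a regular neighbourhood of $G$ and
add the complementary disks. The resulting surface has
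\[
 \chi=e(G):=\#\{\text{edges}\}-\#\{\text{vertices}\}-\#\{\text{disk components of }X\setminus G\}.
\]
If $e(G)\geq1$, its boundary curves are essential. Tightening them gives a subsurface $Y_G$
with $\chi(Y_G)=e(G)$ and $\ell(\partial Y_G)\leq2\ell(\gamma)$, because each edge has two
sides. For $G=\gamma$ we obtain the unique subsurface $Y_\gamma$ filled by $\gamma$.

\begin{lem}\label{l:sub}
For every integer $1\leq\chi\leq\chi(Y_\gamma)$, there is a subsurface $Y$ with
$\chi(Y)=\chi$ and $\ell(\partial Y)\leq2\ell(\gamma)$.
\end{lem}

\begin{proof}
Build $\gamma$ from one vertex by adding one edge at a time, keeping the graph connected.
The number of complementary disks never decreases, so $e(G)$ increases by at most one at
each step. It goes from $-1$ to $\chi(Y_\gamma)$, and hence takes the value $\chi$.
\end{proof}

\subsection{The expansion}

For measurable $F:\R_{>0}\to\R$, let $\|F\|:=\sup_\ell\min(1,\ell)|F(\ell)|$.

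\begin{prp}\label{p:exp}
Let $L\geq1$, and let $F$ vanish outside $(0,L]$ with $\|F\|<\infty$. There are numbers
$b_k(F)$ such that, for every $N\geq1$ and every $g$ larger than a constant depending only on
$N$,
\[
 \av F_g=\sum_{k<N}\frac{b_k(F)}{g^k}+\cO_N\Big(\frac{e^{4L}\|F\|}{g^N}\Big),
 \qquad b_0(F)=\int_0^\infty F(\ell)\frac{4\sinh^2(\ell/2)}\ell\dd\ell .
\]
\end{prp}

\begin{proof}
We split the geodesics into three families.

\emph{Simple geodesics.} Inserting Lemma \ref{l:W} in \eqref{e:simple} gives an expansion
with constant term $b_0(F)$ and error $\cO_N(e^{3L}\|F\|g^{-N})$.

\emph{Non-simple geodesics with $\chi(Y_\gamma)\leq N$.} There are finitely many possible
signatures. For each of them, apply \eqref{e:int} to
$\Phi(Y)=\sum_{\gamma\text{ filling }Y}F(\ell(\gamma))$. This function is
$\cO_N(e^L\|F\|)$ and vanishes unless $|x|\leq2L$. As $V_{g',n}(x)$ is a polynomial, Lemma
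\ref{l:W} gives an expansion without constant term and with error
$\cO_N(e^{4L}\|F\|g^{-N})$.

\emph{Non-simple geodesics with $\chi(Y_\gamma)>N$.} If there is one of length $\leq L$,
then by Lemma \ref{l:sub} there is a subsurface with $\chi=N+1$ and boundary length
$\leq2L$. Lemma \ref{l:W} gives $W_g^{N+1}=\cO_N(e^{|x|}g^{-N-1})$. By \eqref{e:int}, this
event therefore has probability $\cO_N(e^{3L}g^{-N-1})$. On it, the sum over these geodesics
is at most $ge^{L+6}\|F\|$ in absolute value. Their contribution is thus absorbed by the
error term.
\end{proof}

\section{Proof of the spectral gap result}\label{s:gap}

\subsection{Trace method}

We say that $h:[0,\infty)\to\R$ has \emph{type} $L\geq1$ if
$h(\frac14+r^2)=\int_\R H(t)e^{-irt}\dd t$ for a smooth even real function $H$ supported in
$[-L,L]$. Types add under multiplication. We put
\[
 \|h\|_*:=\int_\R|h(\tfrac14+r^2)|\,(1+|r|)\dd r,\qquad
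 F_h(\ell):=\sum_{k\geq1}\frac{\ell\,H(k\ell)}{2\sinh(k\ell/2)} .
\]
The Selberg trace formula \cite[Theorem 9.5.3]{Bu} reads
\[
 \sum_{j\geq0}h(\lambda_j)=(g-1)\int_\R h(\tfrac14+r^2)\,r\tanh(\pi r)\dd r
 +\sum_{\gamma\in\cG(X)}F_h(\ell(\gamma)),
\]
and therefore
\begin{equation}\label{e:trace}
 \Big|\E_g\Big[\sum_{j\geq0}h(\lambda_j)\Big]-\av{F_h}_g\Big|\leq g\|h\|_* .
\end{equation}
As in \cite{WX,LW}, the leading coefficient accounts for the eigenvalue $\lambda_0=0$.

\begin{lem}\label{l:b0}
If $h$ has type $L$, then $\|F_h\|\leq L\|h\|_*$ and $|b_0(F_h)-h(0)|\leq3L\|h\|_*$.
\end{lem}

\begin{proof}
Fourier inversion gives $|H|\leq\|h\|_*$. The sum defining $F_h(\ell)$ has at most $L/\ell$
non-zero terms, each bounded by $\|h\|_*$, which proves the first claim. Next,
\[
 b_0(F_h)=\int_0^LH(t)\sum_{k\geq1}\frac{2\sinh^2(t/2k)}{k\sinh(t/2)}\dd t,\qquad
 h(0)=\int_0^LH(t)\,2\cosh(t/2)\dd t .
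\]
The term $k=1$ differs from $2\cosh(t/2)$ by at most $2$. For $k\geq2$, convexity gives
$\sinh(t/2k)\leq\frac2k\sinh(t/4)$. The $k$-th term is then at most $4/k^3$, and these terms
add up to less than $1$.
\end{proof}

\begin{nota}
Fix a smooth even function $\psi\geq0$, supported in $[-\frac12,\frac12]$, with
$\int\psi(t)\cosh(t/2)\dd t=1$. Define
$\phi(\frac14+r^2):=\big(\int\psi(t)\cos(rt)\dd t\big)^2$. The function $\phi$ has type $1$.
It decreases strictly on $[0,\frac14]$, from $\phi(0)=1$ to $\phi(\frac14)>0$, and satisfies
$0\leq\phi\leq\phi(\frac14)$ on $[\frac14,\infty)$.
\end{nota}

\subsection{Comparison with a smaller genus}

The following is the key step.

\begin{prp}\label{p:key}
Let $A\geq1$ and $0<\eta<1$. For every large enough $g$, and every $h$ of type
$L\leq A\log g$ such that $|h|\leq\phi$ on $[0,\infty)$,
\[
 \av{F_h}_g=b_0(F_h)+\cO_{A,\eta}(g^{-1+\eta}).
\]
\end{prp}

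\begin{proof}
Let $N=\lceil10A/\eta\rceil$ and $g_0=\lceil g^{\eta/2}\rceil$, so that $e^{5L}\leq g_0^N$.
Implied constants depend only on $N$ and $\phi$. Consider the polynomial
\[
 P(t):=\sum_{k<N}b_k(F_h)\,(t/g_0)^k .
\]
We have $\|F_h\|\leq L\|\phi\|_*$. For large $g$, Proposition \ref{p:exp} therefore gives,
in every genus $g'\geq g_0$,
\begin{equation}\label{e:P}
 \av{F_h}_{g'}=P(g_0/g')+\cO\big((g_0/g')^N\big).
\end{equation}
On the other hand, apply \eqref{e:trace} to $h$ and then to $\phi$. Since
$\av{F_\phi}_{g'}=\cO(1)$ by Proposition \ref{p:exp},
\[
 |\av{F_h}_{g'}|\leq\E_{g'}\Big[\sum_{j\geq0}\phi(\lambda_j)\Big]+g'\|\phi\|_*
 \leq\av{F_\phi}_{g'}+2g'\|\phi\|_*=\cO(g').
\]
Taking $g'=g_0,2g_0,\ldots,Ng_0$, we find that $P$ is $\cO(g_0)$ at the $N$ fixed points
$1,\frac12,\ldots,\frac1N$. As $\deg P<N$, Lagrange interpolation shows that all its
coefficients are $\cO(g_0)$. Hence $P(t)=P(0)+\cO(g_0t)$ on $[0,1]$. Now \eqref{e:P} with
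$g'=g$ yields $\av{F_h}_g=b_0(F_h)+\cO(g_0^2/g)$.
\end{proof}

\subsection{Choice of the test function}

We use a polynomial in $\phi$, as in \cite{HMT}, with degree of order $\log g$, as in
\cite{Hu}.

\begin{proof}[Proof of Theorem \ref{t:gap}]
Write $\phi(\frac14)=\theta-\sigma$ and $\phi(\frac14-\epsilon)=\theta+\sigma$, with
$\sigma>0$. Let $m=\lceil\sigma^{-2}\log g\rceil$ and
\[
 h:=\phi\cdot\sum_{\theta m\leq k\leq m}\binom mk\phi^k(1-\phi)^{m-k}.
\]
This is a polynomial in $\phi$ without constant term, so it has type
$m+1=\cO_\epsilon(\log g)$. The sum is the probability that a binomial variable of
parameters $(m,\phi)$ is at least $\theta m$. Hence $0\leq h\leq\phi$. By Hoeffding's
inequality, such a variable deviates from its mean by $\sigma m$ or more, in a given
direction, with probability at most $e^{-2\sigma^2m}\leq g^{-2}$. It follows that
\[
 h\leq g^{-2}\phi\ \text{ on }[\tfrac14,\infty),\qquad
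 h\geq\tfrac12\phi(\tfrac14)\ \text{ on }[0,\tfrac14-\epsilon].
\]
In particular $\|h\|_*=\cO(g^{-2})$. By \eqref{e:trace}, Proposition \ref{p:key} and Lemma
\ref{l:b0},
\[
 \E_g\Big[\sum_{j\geq1}h(\lambda_j)\Big]=\av{F_h}_g-h(0)+\cO(g^{-1})
 =\cO_{\epsilon,\eta}(g^{-1+\eta}).
\]
All terms on the left are non-negative, and each $\lambda_j\leq\frac14-\epsilon$ contributes
at least $\frac12\phi(\frac14)$. This proves the first claim, and Markov's inequality gives
the second.
\end{proof}

\section{Coordinate system adapted to a filling loop}\label{s:coord}

We turn to Theorem \ref{t:main} and fix a loop $c$ filling $S$. From now on, implied
constants never depend on $c$.

An \emph{arc} is a non-trivial homotopy class of paths with endpoints gliding on
$\partial S$. Given $Y\in\cT$, an arc $a$ contains a unique orthogeodesic, which is its
shortest representative; we denote its length by $d_a$. Every representative of $a$ meets
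the geodesic $c$ at least $i(a,c)$ times, with equality for the orthogeodesic. The
intersection number $i(a,c)$ does not depend on $Y$, and is positive because $c$ fills. We
call $a$ \emph{unshielded} if $i(a,c)=1$.

\subsection{Shear coordinates}

Let $\Delta$ be an ideal triangulation of $S$, that is, a maximal family of disjoint simple
arcs. It has $3\chi(S)$ elements. We use the following classical properties of the
associated shear coordinates $z=(z_a)_{a\in\Delta}$ of Thurston and Fock \cite{Fo,FG}.

\begin{itemize}
\item[(S1)] The boundary length $x_j$ is the sum of the $z_a$ over all the ends of arcs of
 $\Delta$ on the $j$-th boundary component. The coordinates identify $\cT$ with the cone
 $\{z\in\R^\Delta: x_j(z)>0\text{ for all }j\}$.
\item[(S2)] The Weil--Petersson Poisson structure has constant coefficients, given by the
 combinatorics of $\Delta$. Hence $\mathrm{dVol}$ is a constant multiple of $\mathrm dz$.
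\item[(S3)] A loop which crosses $a_1,\ldots,a_m\in\Delta$ in this order, without
 backtracking, has holonomy $D(z_{a_1})M_1\cdots D(z_{a_m})M_m$. Here
 $D(t)=\mathrm{diag}(e^{t/2},e^{-t/2})$, and $M_i$ is
 $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ or
 $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ according to the direction of
 the turn after $a_i$. One choice of developing map to the upper half-plane serves for all
 loops that start with the same crossing of $a_1$.
\end{itemize}
Such a loop crosses each arc of $\Delta$ the minimal number of times. There are finitely
many triangulations up to homeomorphism, so constants depending on the combinatorics of
$\Delta$ are bounded in terms of $S$. We write $\ell(z)=\ell_Y(c)$ and
$\partial_a=\partial/\partial z_a$.

\subsection{Comparison estimate}

\begin{lem}\label{l:comp}
For any $Y\in\cT$, we have $|x|\leq2\ell_Y(c)$. Moreover, let $U\subseteq\{1,\ldots,n\}$ and
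$d>0$, and assume that $d_a\geq d$ for every unshielded arc $a$ with both ends on $U$. Then
\[
 \sum_{j\in U}x_j\leq\ell_Y(c)+\frac{2\pi\chi(S)}{\sinh(d/2)} .
\]
\end{lem}

\begin{proof}
The points of $Y$ with at least two shortest paths to $\partial Y$ form a finite geodesic
graph, the cut locus \cite{BE}. For $y\in\partial Y$, let $\sigma_y$ be the normal segment
from $y$ to the cut locus, and $t(y)$ its length. For all but finitely many $y$, exactly one
other segment $\sigma_{y'}$ ends at the same point. The involution $y\mapsto y'$ preserves
length, being locally the reflection in an edge of the cut locus. The path
$\sigma_y\cup\sigma_{y'}$ joins two distinct boundary lines in the universal cover, so it
represents an arc $a(y)$, and $d_{a(y)}\leq2t(y)$.

Let $\nu(y)$ be the number of intersections of the geodesic $c$ with $\sigma_y$, where an
intersection at the endpoint counts for $\frac12$. In normal coordinates the metric is
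$\mathrm dt^2+\cosh^2(t)\dd y^2$. Therefore
\[
 \int_{\partial Y}\nu(y)\dd y\leq\ell_Y(c),\qquad
 \int_{\partial Y}\sinh t(y)\dd y=\mathrm{Area}(Y)=2\pi\chi(S).
\]
Integrating $\nu(y)+\nu(y')\geq i(a(y),c)\geq1$ gives the first claim.

If $t(y)<d/2$, the hypothesis gives $i(a(y),c)\geq\mathbf 1_U(y)+\mathbf 1_U(y')$. Integrate
this over the set $\{t<d/2\}$, which is invariant under the involution. We find that its
part lying on $U$ has length at most $\ell_Y(c)$. The set $\{t\geq d/2\}$ has length at most
$2\pi\chi(S)/\sinh(d/2)$.
\end{proof}

\subsection{Choice of the triangulation and a priori bounds}

\begin{lem}\label{l:tri}
There is an ideal triangulation $\Delta$ containing all the unshielded arcs, such that
$|z_a|\leq3\ell(z)$ for all $a\in\Delta$ and $z\in\cT$. In particular
$\rho(c)\leq3\chi(S)$.
\end{lem}

\begin{proof}
Fix a reference metric $Y_1$, and let $G$ be the graph traced by the geodesic $c$ in $Y_1$.
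Its faces are disks and peripheral annuli. As long as a disk remains, delete an edge which
separates a disk from an annulus; the two faces merge into an annulus. We obtain a spine of
$S$. Prune its dangling trees, forget its bivalent vertices, and expand each vertex of
valence $>3$ into a trivalent tree. Let $\Delta$ be the triangulation dual to the resulting
trivalent spine.

An unshielded arc crosses $G$ once, through an edge with annuli on both sides. This edge is
not deleted. It is not pruned either, since an arc cannot be disjoint from a spine. Hence
the arc belongs to $\Delta$.

Let $a\in\Delta$. Give weight $4$ to $a$ and weight $2$ to the other arcs. These weights are
even and satisfy the triangle inequalities in each triangle. They are thus the crossing
numbers of a family $\Gamma$ of loops without backtracking. Keeping only the diagonal
entries of the $M_i$ in (S3), we see that a loop crossing $a_1,\ldots,a_m$ has trace at
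least $2\cosh(\frac12\sum_iz_{a_i})$, hence length at least $|\sum_iz_{a_i}|$. Summing over
$\Gamma$ and using (S1), we get
\begin{equation}\label{e:Gamma}
 \big|\,2z_a+|x|\,\big|\leq\ell_Y(\Gamma).
\end{equation}

By construction, $\Gamma$ is homotopic to a family of closed walks in $G$ which together use
each edge at most four times. We claim that $\ell_Y(\Gamma)\leq4\ell_Y(c)$ for every $Y$.
Indeed, let $\mu$ be the Liouville current of the double of $Y$. Its intersection number
with a loop of $S$ is the $Y$-length of the geodesic representative of that loop \cite{Bo}.
Realise $\mu$ by geodesics of the double of $Y_1$, and give each edge of $G$ as its cost the
$\mu$-measure of the geodesics crossing it. The geodesics through a vertex are negligible,
since $\mu$ is absolutely continuous with respect to a product of non-atomic measures. The
cost of a closed walk is at least its intersection number with $\mu$, with equality for the
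$Y_1$-geodesic $c$. This proves the claim. With \eqref{e:Gamma} and $|x|\leq2\ell$, it gives
$|z_a|\leq3\ell$.
\end{proof}

We fix this triangulation for the rest of the paper.

\subsection{Derivative of the length function}

The next computation is a form of the classical cosine formula for earthquakes.

\begin{lem}\label{l:der}
If $a$ is unshielded, then $\partial_a\ell\geq2-\cosh d_a$ on $\cT$.
\end{lem}

\begin{proof}
Start $c$ at its only crossing with $a$, and let $M$ be its holonomy, given by (S3). The
variable $z_a$ appears only in the first factor, so
$\partial_a\tr M=(M_{11}-M_{22})/2$. Since $c$ is not peripheral, it turns in both
directions, and the entries of $M$ are positive. The fixed points $\xi_-<0<\xi_+$ of $M$ are
the roots of $M_{21}\xi^2-(M_{11}-M_{22})\xi-M_{12}$. From $\tr M=2\cosh(\ell/2)$ we obtain
\[
 \partial_a\ell=\frac{M_{11}-M_{22}}{2\sinh(\ell/2)}=\frac{\xi_++\xi_-}{\xi_+-\xi_-}
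 \geq1-\frac{2|\xi_-|}{\xi_+}.
\]

Consider the two loops which start with the same crossing and always turn in one direction.
They go around the boundary components at the two ends of $a$. Their holonomies are
respectively upper and lower triangular, with first diagonal entry $>1$ by (S1) and a
positive off-diagonal entry. Their axes are therefore geodesics $(-P,\infty)$ and $(0,Q)$
with $P,Q>0$. The common perpendicular of these axes is a lift of the orthogeodesic $a$, so
$\cosh d_a=1+2P/Q$. They are boundary lines of the universal cover of $Y$, so the axis of
$M$ crosses neither. Hence $|\xi_-|\leq P$ and $\xi_+\geq Q$, and
$\partial_a\ell\geq1-2P/Q$.
\end{proof}

\section{Proof of the Friedman--Ramanujan property}\label{s:FR}

\subsection{Active and neutral variables}\label{s:active}

In the setting of Theorem \ref{t:main}, we may assume that $B_j=1$. The density $\cJ$ exists
because $\ell$ is analytic, and non-constant by Lemma \ref{l:tri}, on the convex cone which
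carries $\delta_\m$.

Let $\zeta$ be a smooth function equal to $0$ on $(-\infty,\frac12]$ and to $1$ on
$[1,\infty)$. Changing $r_j$ by a bounded function, we write $f_j=\zeta p_je^{x/2}+r_j$. We
expand $\prod_jf_j(x_j)$, and call $U\subseteq V$ the set of indices for which the first
summand is chosen. We then expand $\prod_{j\in U}p_j(x_j)$ into monomials $z^\kappa$, of
degree $|\kappa|\leq\sum_{j\in U}(\rK_j-1)$. By (S2), it is enough to prove the theorem for
each of the measures $e^\beta q\dd\nu$ on $\R^\Delta$, where
\[
 \beta=\frac12\sum_{j\in U}x_j,\qquad q=z^\kappa\prod_{j\in U}\zeta(x_j),\qquad
 \mathrm d\nu=\prod_{j\in V\setminus U}r_j(x_j)\prod_{j\notin U}\mathbf 1_{x_j>0}\;\delta_\m(x)\dd z .
\]
These measures are carried by $\cT$. Each factor of $\delta_\m$ removes one dimension and
adds one power of $x$, so Lemma \ref{l:tri} gives
\begin{equation}\label{e:vol}
 |\nu|\big(\{z\in\cT:\ell(z)\leq L\}\big)
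 =\cO\big((1+L)^{3\chi(S)+\sum_{j\in V\setminus U}(\rN_j-1)}\big).
\end{equation}

\begin{nota}
Let $\cA\subseteq\Delta$ be the set of unshielded arcs with both ends on $U$. The variables
$(z_a)_{a\in\cA}$ are \emph{active}, and the others are \emph{neutral}.
\end{nota}

The measure $\nu$ is invariant under translation of the active variables, and
$\beta-\sum_{a\in\cA}z_a$ depends only on the neutral ones. Since $c$ crosses each
$a\in\cA$ once, (S3) gives
\begin{equation}\label{e:Theta}
 2\cosh(\ell/2)=e^{\frac12\sum_{a\in\cA}z_a}\,\Theta(z),\qquad
 \Theta(z)=\sum_{J\subseteq\cA}C_J\,e^{-\sum_{a\in J}z_a},
\end{equation}
where the $C_J$ are non-negative functions of the neutral variables.

\subsection{Estimate on the derivatives of $\Theta$}

The next statement says that whenever $\beta$ exceeds $\ell/2$, the derivatives of $\Theta$
are correspondingly small.

\begin{prp}\label{p:w}
Let $0<\eta\leq\frac12$. For every $z\in\cT$ there is $w\in\R_{\geq0}^\cA$ such that:
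\begin{itemize}
\item[(a)] $w_a=0$ if $a$ has an end on a boundary component with $x_j(z)\leq1$;
\item[(b)] $\beta(z)\leq\frac12\ell(z)+\frac{1+\eta}2|w|+\cO_{S,\eta}(1)$;
\item[(c)] for every multi-index $\alpha$ on $\cA$,
 $|\partial^\alpha\Theta(z)|\leq2\,\Theta(z)\exp\big(\frac\eta2|w|-\sum_{a\in\supp\alpha}w_a\big)$.
\end{itemize}
\end{prp}

\begin{proof}
Consider the set of $w\in\R_{\geq0}^\cA$ such that $x_j(z-w)\geq\min(x_j(z),1)$ for all $j$.
It is compact and contains $0$, and its elements satisfy (a) and $z-w\in\cT$. Choose $w$ in
this set minimising $\ell(z-w)+(1-\eta)|w|$. Comparing with $w=0$, we get
\begin{equation}\label{e:min}
 \ell(z-w)\leq\ell(z)-(1-\eta)|w| .
\end{equation}

We claim that, on the surface $z-w$, every $a\in\cA$ satisfies $\cosh d_a\geq1+\eta$. If $a$
has an end on a boundary component of length $\leq1$, the collar lemma
\cite[Theorem 4.1.1]{Bu} gives $d_a\geq1$, which is enough. Otherwise $w_a$ is free to
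increase, so minimality gives $\partial_a\ell(z-w)\leq1-\eta$, and Lemma \ref{l:der}
applies. Lemma \ref{l:comp} now yields $\beta(z-w)\leq\frac12\ell(z-w)+\cO(1)$. Since
$\beta(z)=\beta(z-w)+|w|$, (b) follows from \eqref{e:min}.

Finally, $|\partial^\alpha\Theta|$ is the sum of the terms of \eqref{e:Theta} with
$J\supseteq\supp\alpha$. All terms being non-negative,
$|\partial^\alpha\Theta(z)|\leq\Theta(z-w)\exp(-\sum_{a\in\supp\alpha}w_a)$. By
\eqref{e:min},
\[
 \frac{\Theta(z-w)}{\Theta(z)}=e^{|w|/2}\,\frac{\cosh(\ell(z-w)/2)}{\cosh(\ell(z)/2)}
 \leq2e^{\eta|w|/2},
\]
which proves (c).
\end{proof}

\subsection{Integration by parts}

We now remove the pole of a Laplace transform by integrating by parts, as is done for Mellin
transforms of rational functions in \cite{NP}.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $u=2\log(2\cosh(\ell/2))$, so that $\ell\leq u\leq\ell+2\log2$. Let $\mu$ be the image
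of $e^\beta q\dd\nu$ under $u$. For $s>1$, its Laplace transform is
\[
 Z(s)=\int e^{-su}e^\beta q\dd\nu=\int e^{\beta-s\sum_{a\in\cA}z_a}\;\Theta^{-2s}q\dd\nu .
\]
On $\cT$ we have $\beta\leq\ell$, $|z_a|\leq3\ell$ and $|\partial^\alpha\Theta|\leq\Theta$.
Hence the integrand and its derivatives in the active variables decay exponentially.

\emph{First step: cancellation.} For $a\in\cA$, the operator $\partial_a$ multiplies the
exponential factor by $1-s$. We integrate by parts $\kappa_a+1$ times in each active
variable $z_a$. With $k=\sum_{a\in\cA}(\kappa_a+1)\leq\rK$, this gives
\[
 (s-1)^kZ(s)=\int e^{-su}\,e^\beta\,\Theta^{2s}
 \Big(\prod_{a\in\cA}\partial_a^{\kappa_a+1}\Big)\big(\Theta^{-2s}q\big)\dd\nu .
\]
By the Leibniz and chain rules, the factor of $e^{-su}$ is a linear combination of the
functions
\begin{equation}\label{e:term}
 e^\beta\,\partial^{\alpha_0}q\,\prod_{i=1}^r\frac{\partial^{\alpha_i}\Theta}\Theta,
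 \qquad r\leq k,\quad\alpha_0+\ldots+\alpha_r=(\kappa_a+1)_{a\in\cA}.
\end{equation}
The coefficients are polynomials in $s$ of degree $\leq k$, determined by
$(\kappa_a)_{a\in\cA}$.

\emph{Second step: upper bound.} Fix a point $z\in\cT$ where \eqref{e:term} is not zero, and
take $w$ from Proposition \ref{p:w} with $\eta=1/(\rK+2)$. Suppose that $a\in\cA$ lies in
none of the supports of $\alpha_1,\ldots,\alpha_r$. Then $q$ is differentiated $\kappa_a+1$
times in $z_a$, so one of these derivatives falls on a factor $\zeta(x_j)$ at an end of $a$.
This forces $x_j\leq1$, and $w_a=0$ by (a). Consequently, (c) bounds the product over $i$ by
$2^k\exp(\frac{k\eta}2|w|-|w|)$. By (b), the function \eqref{e:term} is
\[
 \cO\Big((1+\ell)^{|\kappa|}\exp\Big(\frac\ell2+\frac{(k+1)\eta-1}2|w|\Big)\Big)
 =\cO\big((1+\ell)^{|\kappa|}e^{\ell/2}\big).
\]
We expand the coefficients in powers of $s-1$ and use \eqref{e:vol}, recalling that
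$\rK_j\leq\rN_j$. We obtain measures $R_0,\ldots,R_k$ on $[0,\infty)$ such that
\[
 Z(s)=\sum_{i=0}^k\frac1{(s-1)^i}\int e^{-sv}\dd R_i(v),\qquad
 |R_i|([0,L])=\cO\big((1+L)^{\rN-1}e^{L/2}\big).
\]

\emph{Third step: inversion.} Let $e_i(t)=t^{i-1}e^t/(i-1)!$ for $t\in\R$. By uniqueness of
the Laplace transform, $\mu-R_0$ has density
\[
 \sum_{i=1}^k\int_{[0,u]}e_i(u-v)\dd R_i(v)
 =\sum_{i=1}^k\int_{[0,\infty)}e_i(u-v)\dd R_i(v)-\sum_{i=1}^k\int_{(u,\infty)}e_i(u-v)\dd R_i(v).
\]
The first sum on the right is $p(u)e^u$, for a polynomial $p$ of degree $<k$ with bounded
coefficients. Cutting $(u,\infty)$ into unit intervals shows that the second is
$\cO((1+u)^{\rN-1}e^{u/2})$. Hence the total variation of $\mu-p(u)e^u\dd u$ on $[0,L]$ is
$\cO((1+L)^{\rN-1}e^{L/2})$.

It remains to return to the variable $\ell$. We have $u=\ell+\cO(e^{-\ell})$ and
$\mathrm du/\mathrm d\ell=1+\cO(e^{-\ell})$. Therefore
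$p(u)e^u\dd u=\big(p(\ell)e^\ell+\cO((1+\ell)^\rK)\big)\dd\ell$, and the theorem follows.
\end{proof}

\subsection{Application to local topological types}

\begin{proof}[Proof of Theorem \ref{t:FR}]
We may assume that $c$ is primitive, since otherwise the average vanishes. Apply
\eqref{e:int} with $\Phi(Y)$ equal to the sum of $F(\ell(\gamma))$ over the geodesics of
type $\mathbf T$ which fill $Y$. These form one orbit of the mapping class group of $S$,
boundary components being allowed to be permuted. Let $n(c)\geq1$ be the order of the
stabiliser of $c$, which is finite because $c$ fills. Unfolding the sum over the orbit gives,
for large $g$,
\[
 \av F_g^{\mathbf T}=\frac1{n(c)}\sum_{\m:\,V\neq\emptyset}\int_{\cT}F(\ell_Y(c))\,
 W_g^{\chi(S)}(x_V)\prod_{j\in V}x_j\;\delta_\m(x)\,\mathrm{dVol}.
\]
If $F$ is bounded with compact support, Lemma \ref{l:tri} confines $z$ to a bounded set, and
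we may insert Lemma \ref{l:W}. This proves \eqref{e:fk}. It also shows that
$n(c)f_k^{\mathbf T}$ is a finite linear combination of functions $\cJ$ as in Theorem
\ref{t:main}, with $f_j(x)=x^{m_j}e^{\varepsilon_jx/2}$ and $\varepsilon_j\in\{-1,0,1\}$.
The coefficients and the exponents depend only on $S$ and $k$. Since $\rho(c)\leq3\chi(S)$,
Theorem \ref{t:main} provides $\rK$, $\rN$ and $C$ independent of $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM22} N. Anantharaman and L. Monk, \emph{A high-genus asymptotic expansion of
Weil--Petersson volume polynomials}, J. Math. Phys. \textbf{63} (2022), 043502.

\bibitem{AM1} N. Anantharaman and L. Monk, \emph{Friedman--Ramanujan functions in random
hyperbolic geometry and application to spectral gaps}, arXiv:2304.02678.

\bibitem{AM2} N. Anantharaman and L. Monk, \emph{Friedman--Ramanujan functions in random
hyperbolic geometry and application to spectral gaps II}, arXiv:2502.12268.

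\bibitem{Bo} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents},
Invent. Math. \textbf{92} (1988), 139--162.

\bibitem{BE} B. H. Bowditch and D. B. A. Epstein, \emph{Natural triangulations associated to
a surface}, Topology \textbf{27} (1988), 91--117.

\bibitem{Bu} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces},
Birkh\"auser, 1992.

\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, \emph{A new
approach to strong convergence}, arXiv:2405.16026.

\bibitem{Fo} V. V. Fock, \emph{Dual Teichm\"uller spaces}, arXiv:dg-ga/9702018.

\bibitem{FG} V. V. Fock and A. B. Goncharov, \emph{Dual Teichm\"uller and lamination
spaces}, Handbook of Teichm\"uller theory, Vol. I, Eur. Math. Soc., 2007, 647--684.

\bibitem{Fr} J. Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related
problems}, Mem. Amer. Math. Soc. \textbf{195} (2008), no. 910.

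\bibitem{HHMTWZ} Y. He, W. Hide, D. Macera, J. Thomas, Y. Wu and H. Zhang, \emph{Nearly
optimal spectral gaps for random hyperbolic surfaces with not many cusps}, arXiv:2612.03584.

\bibitem{HMT} W. Hide, D. Macera and J. Thomas, \emph{Spectral gap with polynomial rate for
Weil--Petersson random surfaces}, arXiv:2508.14874.

\bibitem{Hu} G. Huang, \emph{Spectral gaps near one quarter for Weil--Petersson random
surfaces with growing cusp number}, arXiv:2611.01477.

\bibitem{LW} M. Lipnowski and A. Wright, \emph{Towards optimal spectral gaps in large
genus}, Ann. Probab. \textbf{52} (2024), 545--575.

\bibitem{MPvH} M. Magee, D. Puder and R. van Handel, \emph{Strong convergence of uniformly
random permutation representations of surface groups}, arXiv:2504.08988.

\bibitem{Mi07} M. Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes of moduli
spaces of bordered Riemann surfaces}, Invent. Math. \textbf{167} (2007), 179--222.

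\bibitem{Mi13} M. Mirzakhani, \emph{Growth of Weil--Petersson volumes and random hyperbolic
surfaces of large genus}, J. Differential Geom. \textbf{94} (2013), 267--300.

\bibitem{MZ} M. Mirzakhani and P. Zograf, \emph{Towards large genus asymptotics of
intersection numbers on moduli spaces of curves}, Geom. Funct. Anal. \textbf{25} (2015),
1258--1289.

\bibitem{NP} L. Nilsson and M. Passare, \emph{Mellin transforms of multivariate rational
functions}, J. Geom. Anal. \textbf{23} (2013), 24--46.

\bibitem{WX} Y. Wu and Y. Xue, \emph{Random hyperbolic surfaces of large genus have first
eigenvalues greater than $\frac3{16}-\epsilon$}, Geom. Funct. Anal. \textbf{32} (2022),
340--410.

\end{thebibliography}

\end{document}
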